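# Families of bricks over quadratic monomial algebras and monomial algebras with loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an algebraically closed field of arbitrary characteristic. We prove the second brick Brauer–Thrall Conjecture for all quadratic monomial $K$-algebras, and for all monomial $K$-algebras whose quiver is acyclic apart from loops. If such an algebra is $\tau$-tilting infinite, it has infinitely many pairwise Hom-orthogonal bricks of one dimension. No tameness is assumed and no classification is used. For an arbitrary monomial algebra we show that a weight outside the $g$-vector fan is a limit of rational weights outside the fan, unless the paths form a configuration which we call a crown. In the two classes above, every crown yields an explicit $1$-parameter family of modules.

## 1. Introduction

In [DIJ19] Demonet–Iyama–Jasso show that a finite-dimensional algebra is $\tau$-tilting finite if and only if it has finitely many bricks. Mousavand [M22] and Schroll–Treffinger–Valdivieso [STV21] propose the corresponding version of the second Brauer–Thrall Conjecture.

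**Conjecture 1.1.** *Every $\tau$-tilting infinite algebra has infinitely many pairwise non-isomorphic bricks of the same dimension.*

This is known for special biserial algebras [STV21], building on the gentle case [Pla19]. Pfeifer [Pfe23] confirms it for GLS algebras, which are mostly wild. These proofs rest on band modules and on the list of affine Cartan matrices, respectively. Recently, Mousavand–Paquette [MP26] proved the conjecture for every algebra with a *rational* weight outside its $g$-vector fan. A counterexample must therefore have an incomplete fan which contains all rational weights.

We exclude counterexamples in two classes of monomial algebras, most of whose members are wild. We do not settle Conjecture 1.1 in general, nor for all monomial algebras.

### 1.1. Conventions

Let $A=KQ/I$ be finite-dimensional with $I$ admissible. Modules are finite-dimensional left modules, and $\hom$, $\operatorname{ext}^1$ denote dimensions. A *weight* is a vector $\theta\in\mathbb R^{Q_0}$, and $\theta(X):=\sum_v\theta_v\dim X(v)$. Vectors are compared coordinatewise.

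Paths are composed from right to left. If $z=pq$, then $q$ is an *initial* and $p$ a *terminal segment* of $z$. Trivial segments are allowed. The algebra $A$ is *monomial* if $I$ is generated by paths, and *quadratic monomial* if $I$ is generated by paths of length $2$. A path is *non-zero* if it is not in $I$.

### 1.2. The second brick Brauer–Thrall Conjecture

Our Main Theorem is the following.

**Theorem 1.2** (Section 4.4). *Let $A=KQ/I$ be a monomial algebra such that*

1. *$A$ is quadratic monomial, or*
2. *every oriented cycle in $Q$ is a product of loops.*

*If $A$ is $\tau$-tilting infinite, then it has infinitely many pairwise Hom-orthogonal bricks of the same dimension.*

The first class puts no restriction on the quiver. It contains the gentle algebras and the algebras with radical square zero. The second class puts no restriction on the number of loops or on the monomial relations. It contains the strongly primitive GLS algebras, such as the wild algebra of type $\widetilde{BC}_1$ from [Pfe23].

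The theorem also confirms Enomoto's semibrick conjecture [En21] and the rigid-brick conjecture (see [MP26]) for these algebras.

**Corollary 1.3.** *For $A$ as in Theorem 1.2 the following are equivalent:*

1. *$A$ is $\tau$-tilting finite;*
2. *there are finitely many bricks of each dimension;*
3. *every set of pairwise Hom-orthogonal bricks is finite;*
4. *almost all bricks are rigid.*

### 1.3. Crowns and rational weights

A weight $\theta$ divides the vertices into
$$Q^+:=\{v\mid\theta_v>0\},\qquad Q^-:=\{v\mid\theta_v\le0\}.$$
Let $A$ be monomial. A *$\theta$-crown* at a vertex $v$ consists of paths $q_i$ from $Q^+$ to $v$ and paths $p_i$ from $v$ to $Q^-$, indexed by $i\in\mathbb Z/k$ with $k\ge3$, such that
$$p_jq_i\ne0\iff i\in\{j,j+1\}.$$

**Theorem 1.4** (Section 3.4). *Let $A$ be any monomial algebra and $\theta$ a weight outside its $g$-vector fan. If there is no $\theta$-crown, then $\theta$ is a limit of rational weights outside the fan.*

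If the conclusion fails, there are $\tau$-rigid modules with arbitrarily long chains of torsion-free factors. Without crowns, these factors lie in a category with an Euler pairing of finite rank, which bounds the length of such chains. In Section 4 we turn crowns into families of bricks.

## 2. Preliminaries

### 2.1. Torsion classes of weights

Let $\mathcal T_\theta$ be the class of modules all of whose non-zero factors $Z$ satisfy $\theta(Z)>0$. It is a torsion class, and its torsion-free modules are those all of whose submodules $Z$ satisfy $\theta(Z)\le0$ [BKT14]. Write $t_\theta X$ for the torsion submodule of $X$. The definitions give $\mathcal T_\eta\subseteq\mathcal T_\theta$ for $\eta\le\theta$, and
$$\theta(t_\theta X)=\max_{Z\subseteq X}\theta(Z).\tag{2.1}$$

### 2.2. The $g$-vector fan

A *$\tau$-rigid pair* $(M,P)$ consists of a module $M$ and a projective $P$ with $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. It need not be basic. Its *cone* is spanned by the weights $g(L)$ for the indecomposable summands $L$ of $M$ and $-g(L)$ for those of $P$. These cones form the *$g$-vector fan*. We use Auslander–Reiten's formula [AR85]
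$$g(M)(X)=\hom(M,X)-\hom(X,\tau M).\tag{2.2}$$

**Proposition 2.1** ([AIR14], [Y18], [BST19]). *Let $(M,P)$ be a $\tau$-rigid pair.*

1. *Its cone is a face of the cone of a support $\tau$-tilting pair. The latter are the maximal cones, and each is spanned by a basis of $\mathbb Z^{Q_0}$.*
2. *For $\theta$ in the relative interior of its cone, $\mathcal T_\theta=\operatorname{Fac}M$.*
3. *For $X\in\operatorname{Fac}M$ we have $\operatorname{Ext}^1(M,X)=0$ and $\hom(M,X)=(g(M)-g(P))(X)$.*
4. *If $(M',P')$ is support $\tau$-tilting with $\operatorname{Fac}M'=\operatorname{Fac}M$, then $M\in\operatorname{add}M'$ and $P\in\operatorname{add}P'$.*

**Theorem 2.2** ([As21]). *The algebra $A$ is $\tau$-tilting finite if and only if its $g$-vector fan covers $\mathbb R^{Q_0}$.*

**Theorem 2.3** ([MP26, Corollary C]). *If some rational weight lies outside the $g$-vector fan, then $A$ has infinitely many pairwise Hom-orthogonal bricks of the same dimension.*

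### 2.3. Totally balanced families

**Theorem 2.4** (Brouwer–Kolen [BK80]). *Let $\mathcal S$ be a family of subsets of a non-empty finite set $U$. Suppose there are no $k\ge3$, $p_j\in U$ and $F_i\in\mathcal S$, for $i,j\in\mathbb Z/k$, with $p_j\in F_i\iff i\in\{j,j+1\}$. Then there is $p\in U$ such that the members of $\mathcal S$ containing $p$ are totally ordered by inclusion.*

## 3. Weights outside the $g$-vector fan

Fix a weight $\theta$. Let $\mathcal H$ be the category of modules whose top is supported on $Q^+$ and whose socle is supported on $Q^-$.

### 3.1. Long chains of factor modules

In this subsection $A$ need not be monomial. The use of a quadratic form below is related to the $\tau$-convergence criterion of Mousavand–Paquette, recalled in [MP26, Section 1].

**Proposition 3.1.** *Suppose that $\theta$ lies outside the fan, while all rational weights near $\theta$ lie in it. Then for every $N$ there are a $\tau$-rigid module $M$ and weights $\eta_1\le\dots\le\eta_N$ such that the modules $X_j:=M/t_{\eta_j}M$ belong to $\mathcal H$ and*
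$$\dim X_1>\dots>\dim X_N>0.$$

*Proof.* The interiors of the maximal cones are dense near $\theta$. Choose in these interiors a sequence $\eta_1\le\eta_2\le\cdots$ converging to $\theta$, with all coordinates of each $\theta-\eta_j$ positive and with $\eta_1$ positive on $Q^+$. Put $t_j:=t_{\eta_j}$.

Let $\Sigma$ be the smallest subspace of $\mathbb R^{Q_0}$ which is defined over $\mathbb Q$ and contains $\theta$. For a rational $x\in\Sigma$ near $\theta$, choose $n\ge1$ and a $\tau$-rigid pair $(M,P)$ with $nx=g(M)-g(P)$.

*Step 1. For each $j$ there is a linear map $\ell_j\colon\Sigma\to\mathbb R^{Q_0}$, defined over $\mathbb Q$, with $\underline{\dim}(M/t_jM)=n\,\ell_j(x)$ for all such $x$ sufficiently close to $\theta$.*

Let $(M',P')$ be the support $\tau$-tilting pair whose cone contains $\eta_j$, and let $y$ be a generator of this cone. If $y=g(L)$ for a summand $L$ of $M'$, put $C:=\tau L$. If $y=-g(Ae_v)$, let $C$ be the indecomposable injective at $v$. In both cases $C$ is torsion-free for $\mathcal T_{\eta_j}=\operatorname{Fac}M'$, and (2.2) gives
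$$y(M/t_jM)=-\hom(M/t_jM,C)=-\hom(M,C).$$
By Proposition 2.1 and (2.1),
$$\hom(M,C)=\hom(M,t_xC)=n\max_{Z\subseteq C}x(Z).$$
This is a maximum of finitely many integral linear forms in $x$. Those attaining the maximum at $\theta$ agree on $\Sigma$, by minimality of $\Sigma$. So the maximum is linear near $\theta$ in $\Sigma$. The weights $y$ form a basis, which proves the claim.

*Step 2. The rational quadratic form $\chi_j(x):=x\cdot\ell_j(x)$ on $\Sigma$ satisfies $\chi_j(\theta)>0$.*

For $x$ as above we have $n^2\chi_j(x)=\hom(M,M/t_jM)$. Hence $\chi_j\ge0$ near $\theta$. Suppose $\chi_j(\theta)=0$. Then $\theta$ is a local minimum, so it lies in the radical of $\chi_j$. The radical is defined over $\mathbb Q$, so $\chi_j=0$.

Thus $M\in\mathcal T_{\eta_j}$ for all rational $x\in\Sigma$ near $\theta$. Since $x\ge\eta_j$, also $\mathcal T_{\eta_j}\subseteq\mathcal T_x=\operatorname{Fac}M$. Therefore $\operatorname{Fac}M=\operatorname{Fac}M'$, and $x$ lies in the cone of $(M',P')$ by Proposition 2.1(4). This cone is closed, so it contains $\theta$, a contradiction.

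*Step 3.* Letting $x$ tend to $\theta$ gives $0\le\ell_{j+1}(\theta)\le\ell_j(\theta)$ and $\eta_j\cdot\ell_j(\theta)\le0$. Consequently
$$0<\chi_j(\theta)\le(\theta-\eta_j)\cdot\ell_1(\theta)\longrightarrow0.$$
So the decreasing sequence of non-zero vectors $\ell_j(\theta)$ does not stabilize. Pass to a subsequence with pairwise distinct terms, and take $x$ close enough to $\theta$ for the first $N$ of them. The dimensions of $X_1,\dots,X_N$ are then positive and strictly decreasing.

We may assume $x_v\le0$ on $Q^-$, because $\theta_v=0$ forces $x_v=0$ on $\Sigma$. As $X_j\in\mathcal T_x$, its top is supported on $Q^+$. As $\eta_j$ is positive on $Q^+$, its socle is supported on $Q^-$. ∎

### 3.2. Supports of vectors

From now on $A$ is monomial. Let $\mathcal P_v$ be the set of non-zero paths from $v$ to $Q^-$. For a path $q$ from $Q^+$ to $v$ put
$$F(q):=\{p\in\mathcal P_v\mid pq\ne0\}.$$
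Let $\mathcal L_v$ consist of $\emptyset$ and all intersections of one or more of the sets $F(q)$. For $X\in\mathcal H$, $\xi\in X(v)$ and $F\subseteq\mathcal P_v$ define
$$\operatorname{supp}\xi:=\{p\in\mathcal P_v\mid p\xi\ne0\},\qquad X[F]:=\{\xi\in X(v)\mid\operatorname{supp}\xi\subseteq F\}.$$
The conditions on the socle and the top of $X$ give, respectively,
$$X[\emptyset]=0,\qquad X(v)=\sum_qX[F(q)].\tag{3.1}$$

**Lemma 3.2.** *Suppose there is no $\theta$-crown at $v$. For every $X\in\mathcal H$ there is a decomposition $X(v)=\bigoplus_{G\in\mathcal L_v}X_G$ such that $X[F]=\bigoplus_{G\subseteq F}X_G$ for all $F\in\mathcal L_v$.*

*Proof.* Put $X[{<}F]:=\sum X[G]$, summed over $G\in\mathcal L_v$ with $G\subsetneq F$. Let $X_F$ be a complement of $X[{<}F]$ in $X[F]$. By induction $X[F]=\sum_{G\subseteq F}X_G$, and by (3.1) the $X_G$ span $X(v)$.

Suppose $\sum_G\xi_G=0$ with $\xi_G\in X_G$ not all zero. Let $F_1,\dots,F_k$ be the maximal sets $G$ with $\xi_G\ne0$. Assign each non-zero term $\xi_G$ to one $F_i\supseteq G$, and let $\zeta_i$ be the sum of the terms assigned to $F_i$. Then
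$$\sum_i\zeta_i=0,\qquad\zeta_i\in X[F_i]\setminus X[{<}F_i].$$
Let $U$ be the set of paths lying in at least two of the $F_i$. The relation gives $\operatorname{supp}\zeta_i\subseteq F_i\cap U$. In particular $U\ne\emptyset$.

Since there is no crown, Theorem 2.4 applies to the sets $F(q)\cap U$ and provides some $p\in U$. Choose $i\ne j$ with $p\in F_i\cap F_j$. Both $F_i\cap U$ and $F_j\cap U$ are intersections of sets $F(q)\cap U$ containing $p$. So they are comparable, say $F_i\cap U\subseteq F_j$. Then $\zeta_i\in X[F_i\cap F_j]\subseteq X[{<}F_i]$, a contradiction. ∎

### 3.3. An Euler pairing

For a path $r$ from $v$ to $w$ and $F\subseteq\mathcal P_v$ put
$$r_*F:=\{p\in\mathcal P_w\mid pr\in F\}.$$
This operation respects composition of paths and intersections, and $r_*F(q)=F(rq)$. Hence it maps $\mathcal L_v$ to $\mathcal L_w$. Moreover $rX[F]\subseteq X[r_*F]$.

Suppose there is no $\theta$-crown. For $X,Y\in\mathcal H$ define
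$$\langle X,Y\rangle:=\sum_{v\in Q_0}\sum_{F\in\mathcal L_v}\dim X_F\cdot\Big(\dim Y[F]-\sum_{a\in Q_1,\ s(a)=v}\dim Y[a_*F]\Big).\tag{3.2}$$

**Proposition 3.3.** *For $X,Y\in\mathcal H$ we have*
$$\hom(X,Y)-\operatorname{ext}^1(X,Y)\le\langle X,Y\rangle\le\hom(X,Y).$$

*Proof.* We use a filtered version of the standard complex for quiver representations. Let $C^0$ be the space of families of linear maps $f_v\colon X(v)\to Y(v)$ with $f_vX[F]\subseteq Y[F]$ for all $F\in\mathcal L_v$. Let $C^1$ be the space of families $h_a\colon X(s(a))\to Y(t(a))$ with $h_aX[F]\subseteq Y[a_*F]$ for all $F\in\mathcal L_{s(a)}$. Lemma 3.2 shows that $\langle X,Y\rangle=\dim C^0-\dim C^1$. The map
$$d\colon C^0\to C^1,\qquad(df)_a=Y(a)f_{s(a)}-f_{t(a)}X(a)$$
has kernel $\operatorname{Hom}(X,Y)$, since homomorphisms do not enlarge supports. It remains to embed its cokernel into $\operatorname{Ext}^1(X,Y)$.

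Given $h\in C^1$, define a representation $E$ of $Q$ on $Y\oplus X$ by
$$E(a)=\begin{pmatrix}Y(a)&h_a\\0&X(a)\end{pmatrix}.$$
Every path $r$ maps $Y[F]\oplus X[F]$ into $Y[r_*F]\oplus X[r_*F]$. If $r\in I$, then $r_*F=\emptyset$, so $r$ annihilates $E$ by (3.1). Thus $E$ is an $A$-module. This gives a linear map $C^1\to\operatorname{Ext}^1(X,Y)$ vanishing on $d(C^0)$.

Suppose $E\to X$ has a section $\xi\mapsto(-f\xi,\xi)$. Then $h_a=Y(a)f-fX(a)$, and we must show $f\in C^0$. Let $F\in\mathcal L_v$, $\xi\in X[F]$ and $p\in\mathcal P_v\setminus F$. The trivial path at $t(p)\in Q^-$ does not belong to $p_*F$. Hence $X[p_*F]=0=Y[p_*F]$, and $p$ annihilates $(0,\xi)$. It also annihilates $(-f\xi,\xi)$, since $p\xi=0$. So $pf\xi=0$, which proves $f\xi\in Y[F]$. ∎

### 3.4. Density of rational weights

*Proof of Theorem 1.4.* Suppose all rational weights near $\theta$ lie in the fan. Take $N>\sum_v|\mathcal L_v|$, choose $M,X_1,\dots,X_N$ as in Proposition 3.1, and put $X_{N+1}:=0$.

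For $i\le j$ we have $\operatorname{Hom}(t_{\eta_i}M,X_j)=0$ and $\operatorname{Ext}^1(M,X_j)=0$. Hence $\operatorname{Hom}(X_i,X_j)=\operatorname{Hom}(M,X_j)$ and $\operatorname{Ext}^1(X_i,X_j)=0$. Proposition 3.3 yields
$$\langle X_i,X_j\rangle=\hom(M,X_j)\qquad(i\le j).$$
The projection $M\to X_j$ does not factor through $X_{j+1}$, so
$$\langle X_{j+1},X_j\rangle\le\hom(X_{j+1},X_j)<\hom(M,X_j).$$
Therefore the $N\times N$ matrix with entries $\langle X_i,X_j\rangle-\langle X_{i+1},X_j\rangle$ is triangular with positive diagonal. But its rank is at most $\sum_v|\mathcal L_v|$ by (3.2), a contradiction. ∎

## 4. Families of bricks

### 4.1. A $1$-parameter family for each zigzag

A *zigzag* of length $k\ge1$ consists of non-zero paths $z_i,z_i'$ for $i\in\mathbb Z/k$, called its *sides*, with
$$t(z_i)=t(z_i'),\qquad s(z_i')=s(z_{i+1}),\qquad z_i\ne z_i'\ne z_{i+1}.$$
It is *overlap-free* if every path which is an initial segment of a side $z$ and a terminal segment of a side $z'$ equals both $z$ and $z'$. The following computation is of the kind used for tree and band modules in [CB89] and [Kr91].

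**Lemma 4.1.** *A monomial algebra with an overlap-free zigzag has infinitely many pairwise Hom-orthogonal bricks of the same dimension.*

*Proof.* Let $I_i$ be a copy of the indecomposable injective at $t(z_i)$. It has a basis $z^*$ indexed by the non-zero paths $z$ ending there. A path $y$ sends $z^*$ to $p^*$ if $z=py$, and to $0$ otherwise. Let $s_i\in I_i$ be the basis vector of the trivial path, and $\sigma_i$ the corresponding coordinate on $\bigoplus_iI_i$.

For $\lambda\in K^\times$ put $\lambda_k:=\lambda$ and $\lambda_i:=1$ otherwise. Let $V_\lambda\subseteq\bigoplus_iI_i$ be generated by the vectors
$$u_i:=(z_i')^*+\lambda_iz_{i+1}^*,\qquad(z_i')^*\in I_i,\quad z_{i+1}^*\in I_{i+1}.$$
No side is a proper initial or terminal segment of a side. Hence $z_i'u_i=s_i$, and every side $y$ satisfies
$$yu_i=\sum_h\sigma_h(yu_i)s_h,\qquad\sigma_j(y\operatorname{rad}V_\lambda)=0.$$

Let $\varphi\colon V_\lambda\to V_\mu$ be non-zero, and denote the generators of $V_\mu$ by $u_l'$. Write $\varphi(u_i)\in\sum_l\varphi_{li}u_l'+\operatorname{rad}V_\mu$ and $\psi_{jh}:=\sigma_j\varphi(s_h)$. For every side $y$,
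$$\sum_l\sigma_j(yu_l')\varphi_{li}=\sigma_j(y\varphi(u_i))=\sum_h\psi_{jh}\sigma_h(yu_i).\tag{4.1}$$
Since $\varphi\ne0$, there are $i,j$ and a path $y$ with $\sigma_j(y\varphi(u_i))\ne0$. This path is an initial segment of a side because $yu_i\ne0$. It is a terminal segment of a side because $\sigma_j(yV_\mu)\ne0$. So $y$ is a side, and some $\varphi_{li}$ is non-zero.

Regard the sides as labels on the edges of a $2k$-gon with vertices $u_i,s_i$. The edge $z_i'$ joins $u_i$ to $s_i$ with coefficient $1$, and the edge $z_{i+1}$ joins $u_i$ to $s_{i+1}$ with coefficient $\lambda_i$. Adjacent edges have different labels, so each sum in (4.1) has at most one non-zero term. Thus (4.1) has two consequences:

- If $\varphi_{li}\ne0$, each label at $u_l'$ occurs at $u_i$. Following it in both polygons leads to a non-zero entry of $\psi$.
- If $\psi_{jh}\ne0$, each label at $s_h$ occurs at $s_j$. Following it leads to a non-zero entry $\varphi_{l'i'}$.

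We can therefore walk around both polygons simultaneously without turning back. Each step multiplies the entry by the ratio of the two edge coefficients, with alternating exponent. After $2k$ steps we are back at the initial entry, so $\lambda=\mu^{\pm1}$.

Hence infinitely many $V_\lambda$ are pairwise Hom-orthogonal. The image of a non-zero endomorphism of $V_\lambda$ of minimal rank is a brick, and it is both a submodule and a factor of $V_\lambda$. These bricks are again pairwise Hom-orthogonal. Their dimensions are bounded, so infinitely many have the same dimension. ∎

In a crown, no $q_i$ is a terminal segment of another $q_l$, and no $p_j$ is an initial segment of another $p_l$. In particular all these paths are non-trivial.

### 4.2. Quadratic monomial algebras

**Proposition 4.2.** *A quadratic monomial algebra with a $\theta$-crown has an overlap-free zigzag.*

*Proof.* Whether $p_jq_i$ vanishes depends only on the last arrow of $q_i$ and the first arrow of $p_j$. We may therefore replace each $q_i$ by a longest non-zero path starting in $Q^+$ with the same last arrow. Likewise we replace each $p_j$ by a longest non-zero path ending in $Q^-$ with the same first arrow. This is again a crown, and $z_j:=p_jq_j$, $z_j':=p_jq_{j+1}$ form a zigzag.

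Let $y$ be an initial segment of a side $pq$ and a terminal segment of a side $p'q'$. It starts in $Q^+$ and ends in $Q^-$. So it is non-trivial and has the same first arrow as $q$. Write $p'q'=yr$. Since the relations are quadratic, $qr$ is non-zero. It starts in $Q^+$, so $r$ is trivial by the choice of $q$. Thus $y=p'q'$, and dually $y=pq$. ∎

### 4.3. Quivers which are acyclic apart from loops

**Proposition 4.3.** *Suppose every oriented cycle in $Q$ is a product of loops. If $A$ has a $\theta$-crown, then it has an overlap-free zigzag.*

*Proof.* Let the crown be at $v$. The argument uses only the partition $Q^+\sqcup Q^-$. Reversing all paths and exchanging $Q^+$ and $Q^-$ preserves crowns and overlap-free zigzags, so we may assume $v\in Q^+$.

An *exit* is a non-trivial path starting at $v$ whose first arrow is not a loop. An *entry* is a non-trivial path ending at $v$ whose last arrow is not a loop. Two exits are *comparable* if one is an initial segment of the other. Two entries are *comparable* if one is a terminal segment of the other.

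**Claim.** *Suppose that for each $j$ the sides $z_j,z_j'$ of a zigzag end with the same exit, and neither is a terminal segment of the other. If the exits for different $j$ are incomparable, the zigzag is overlap-free.*

*Proof of Claim.* Let $y$ be initial in a side $z$ and terminal in a side $z'$. It starts at $v$ or at a predecessor of $v$, so it contains the whole exit of $z'$. No path returns to $v$ after leaving it. Hence this exit is an initial segment of the exit of $z$. So both sides have the same index and the same exit, which gives $y=z$. Then $z$ is terminal in $z'$, so $z=z'$. This proves the Claim.

Assume there is no overlap-free zigzag. Write $p_j=m_j\gamma_j$ with an exit $m_j$ and a possibly trivial product of loops $\gamma_j$. Each $q_i$ is either a product of loops, or of the form $\delta_ia_i$ with an entry $a_i$ and a possibly trivial product of loops $\delta_i$. The Claim, applied to zigzags of length $1$, gives three restrictions.

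1. *The paths $q_j,q_{j+1}$ are not both products of loops.* Otherwise take the sides $p_jq_j$ and $p_jq_{j+1}$.
2. *If $q_i$ has an entry, then $m_{i-1}$ and $m_i$ are incomparable.* Otherwise $\gamma_{i-1}\ne\gamma_i$. With $m$ the shorter exit, take $m\gamma_{i-1}q_i$ and $m\gamma_iq_i$.
3. *If $q_j,q_{j+1}$ both have entries, these are incomparable.* Otherwise $\delta_j\ne\delta_{j+1}$. With $a$ the shorter entry, take $p_j\delta_ja$ and $p_j\delta_{j+1}a$.

If all $q_i$ have entries, consider the infinite periodic sequence $a_1,m_1,a_2,m_2,\dots$. Otherwise renumber so that $q_1$ is a product of loops, and let $q_{l+1}$ be the next such path in cyclic order, possibly $q_1$ itself. Then $l\ge2$ by (1), and we consider the sequence
$$m_1,\ a_2,\ m_2,\ \dots,\ a_l,\ m_l.$$
In both sequences, neighbouring terms $a,m$ are joined by a non-zero path $m\gamma a$ with $\gamma$ a product of loops. Terms at distance $2$ are incomparable by (2) and (3).

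Suppose two terms are comparable, as must happen in the periodic case. Choose such a pair at minimal distance, which is at least $4$. Replace both terms by the shorter one, and close up the segment between them. This gives a cycle of pairwise incomparable exits and pairwise incomparable entries. The paths $m\gamma a$ along this cycle form a zigzag satisfying the hypotheses of the Claim, a contradiction.

So we are in the second case, and $m_1,\dots,m_l$ are pairwise incomparable. Put $z_j:=p_jq_j$ and $z_j':=p_jq_{j+1}$ for $1\le j\le l$. Both $z_l'$ and $z_1$ start at $v$, so these paths form a zigzag. It is overlap-free by the Claim, again a contradiction. ∎

### 4.4. Proof of the Main Theorem

*Proof of Theorem 1.2.* By Theorem 2.2 there is a weight $\theta$ outside the $g$-vector fan. If there is a $\theta$-crown, Proposition 4.2 or 4.3 provides an overlap-free zigzag, and Lemma 4.1 applies. Otherwise Theorem 1.4 provides a rational weight outside the fan, and Theorem 2.3 applies. ∎

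*Proof of Corollary 1.3.* A $\tau$-tilting finite algebra has finitely many bricks [DIJ19], so (1) implies the other statements. If (1) fails, Theorem 1.2 shows that (2) and (3) fail. Rigid modules have open orbits, so there are finitely many in each dimension. Hence (4) fails as well. ∎
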